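# Six consecutive moderate gaps between zeta zeros: the Montgomery–Taylor bound without the Riemann hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the Riemann hypothesis, the Montgomery–Taylor argument gives a lower bound for the proportion of runs of ℓ consecutive gaps between zeros of ζ(s) that all exceed c times the mean spacing. We prove the same bound unconditionally, for every ℓ ≥ 2 and every 0 < c ≤ 1. In particular, runs of six consecutive moderate gaps have positive lower density. At c = 1/4, the known proportions 0.345, 0.181 and 0.017 for two, three and four gaps become 0.602, 0.403 and 0.204, and runs of five gaps have positive lower density. More than 67.25% of the zeros are isolated.

## 1. Introduction

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the nontrivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$, counted with multiplicity, and let $N(T)$ count those up to $T$. Put

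$$W_\ell(T,c)=\#\Big\{1\le n\le N(T)-\ell:\ \gamma_{n+j}-\gamma_{n+j-1}>\frac{2\pi c}{\log T}\ \text{ for }1\le j\le \ell\Big\},$$

$$\delta_\ell(c)=\liminf_{T\to\infty}\frac{W_\ell(T,c)}{N(T)}.$$

Thus $\delta_2(c)$ is the lower density of the *$c$-isolated* zeros. Such zeros are simple and lie on the critical line. Write

$$C_{\rm MT}=\frac12+\frac1{\sqrt2}\cot\frac1{\sqrt2},\qquad \Delta=C_{\rm MT}-1=0.3274992963\ldots$$

### Previous results

Gonek and Sahay [GS] showed that the Riemann hypothesis (RH) and the pair correlation conjecture imply $\delta_\ell(c)>0$ for every $\ell$ and sufficiently small $c$. They asked what can be proved unconditionally.

Progress followed the theorem of Alpöge and Furman [AF], reproved by Lamzouri [L1], that a proportion at least $1-\Delta$ of the zeros are simple and on the critical line. To my knowledge, the best unconditional results on runs are the following.

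* Angón, Ross, Tang and Zhao [ARTZ] proved $\delta_\ell(1/4)\ge 1-\frac{\ell+2}{2}\Delta$ for $\ell=2,3,4$.
* Lamzouri [L2] independently proved $\delta_\ell(c_\ell)\ge1-\frac{\ell+1}2\Delta$ for $\ell=2,3,4,5$, with $c_\ell=1/6,\ 0.1458,\ 0.1299,\ 0.1182$ respectively. He also proved $\delta_2(c)\ge0.6552$ for some $c>0$.

Neither result gives six consecutive moderate gaps for any $c>0$.

### The new result

The Montgomery–Taylor window and kernel are

$$w(u)=\frac{\cos(\sqrt2u)}{\sqrt2\sin(1/\sqrt2)}\quad(|u|\le\tfrac12),\qquad K(z)=\int_{-1/2}^{1/2}w(u)e^{2\pi izu}\,du .$$

With $\nu=w(1/2)=C_{\rm MT}-\frac12$ and $\tau=2\pi\nu=5.19933\ldots$, integration gives

$$K(z)=\frac{\cos\pi z-\tau z\sin\pi z}{1-2\pi^2z^2}.\tag{1}$$

**Theorem.** *Unconditionally, for every integer $\ell\ge2$ and every $0<c\le1$,*

$$\delta_\ell(c)\ \ge\ 1-\frac{\ell\,\Delta}{2K(c)^2}.\tag{2}$$

*Moreover, for $0<c\le1/200$,*

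$$\delta_\ell(c)\ >\ 1-\frac\ell2\,\Delta.\tag{3}$$

For $\ell=2,3,4,5,6$, the bound (3) gives the proportions

$$0.6725,\quad 0.5087,\quad 0.3450,\quad 0.1812,\quad 0.0175.$$

For the same values of $\ell$, the bound (2) is positive when $c\le0.57,\ 0.46,\ 0.36,\ 0.25,\ 0.075$ respectively. The theorem improves every bound listed above.

| $\ell$ | $c$ | previous bound | this paper |
|---|---|---|---|
| 2 | 1/4 | 0.3450 [ARTZ] | 0.6020 |
| 3 | 1/4 | 0.1812 [ARTZ] | 0.4031 |
| 4 | 1/4 | 0.0175 [ARTZ] | 0.2041 |
| 5 | 1/4 | none | 0.0051 |
| 2 | 1/2 | none | 0.2497 |
| 2 | 1/6 | 0.5087 [L2] | 0.643 |
| 3 | 0.1458 | 0.3450 [L2] | 0.475 |
| 4 | 0.1299 | 0.1812 [L2] | 0.309 |
| 5 | 0.1182 | 0.0175 [L2] | 0.145 |
| 2 | 1/200 | 0.6552 for an unspecified $c$ [L2] | 0.6725 |
| 6 | 1/200 | none for any $c$ | 0.0175 |

Under RH, (2) is easy. The sum of $K^2$ over normalized differences of zeros has nonnegative terms, and each short gap contributes at least $2K(c)^2$. (That RH and Montgomery's theorem give such runs is an observation credited to T. Zhao in [ARTZ].) Without RH the terms need not be positive. The difficulty is a pair of zeros off the line whose ordinate is close to that of a zero on the line.

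### Method

We use the operator framework of [AF, L1] and the trace functional of [ARTZ]. We split clusters into twos and threes as in [ARTZ, L2]. There are three further steps.

1. The main new ingredient is a spectral bound for an off-line pair *together with its neighbours on the line* (Lemmas 5 and 7). It shows that nothing is lost unless $|\beta-\frac12|>8.9/\log T$.
2. An exponentially decaying density estimate (Lemma 8) bounds the loss from the remaining zeros by $2.1\cdot10^{-5}N(T)$. Lamzouri [L2] was the first to use a density estimate in this problem.
3. The isolated zeros yield a gain larger than this loss (Lemmas 3 and 4). The idea that consecutive gaps and their sum cannot all lie at zeros of $K$ goes back to Cheer and Goldston [CG]. For unconditional refinements of the Montgomery–Taylor bound, see Wang [W], Knausgård [Kn] and their references. We prove the explicit version that we need.

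## 2. Preliminaries

For $0<x\le1$ we have $K'(x)=-2\pi\int uw(u)\sin(2\pi xu)\,du<0$. Also $K(0)=1$ and $K(1)=1/(2\pi^2-1)$. Hence $K$ is positive and decreasing on $[0,1]$.

Expanding (1) at $0$ gives $2\pi^2\int u^2w=\pi^2(2\nu-\frac32)<1.53$. Since $\cos t\ge1-t^2/2$,

$$K(x)\ge1-1.53x^2\qquad(x\in\mathbb R).\tag{4}$$

Call a finite multiset of complex numbers *symmetric* if it is invariant under conjugation, including multiplicities. Put $L=\log T$ and

$$Z_T=\Big\{\frac{(\rho-\frac12)L}{2\pi i}:0<\gamma\le T\Big\}.$$

This multiset is symmetric and has $N(T)$ elements. The point $z$ attached to $\rho$ satisfies $\operatorname{Re}z=\gamma L/2\pi$ and $2\pi|\operatorname{Im}z|=|\beta-\frac12|L$.

We quote two unconditional analytic results.

**(A) Pair correlation** ([BGST, Lemma 5]). *Let $f$ be a fixed smooth, real, even function supported in $[-1,1]$, and let $\widehat f(z)=\int f(u)e^{2\pi izu}du$. Then*

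$$\sum_{z,s\in Z_T}\frac{\widehat f(z-s)}{1+\pi^2(z-s)^2/L^2}=\Big(f(0)+\int_{-1}^1|u|f(u)\,du+o(1)\Big)N(T).$$

**(B) Mollified second moment** ([Y, Lemma 3]). *Fix $R>0$, $0<\theta<\frac12$, and a real polynomial $P$ with $P(0)=0$ and $P(1)=1$. Let $Y=U^\theta$. As $U\to\infty$,*

$$\int_{U/2}^U\Big|\zeta\Big(\frac12+\frac R{\log U}+it\Big)\sum_{n\le Y}\frac{\mu(n)}{n^{1/2+it}}P\Big(\frac{\log (Y/n)}{\log Y}\Big)\Big|^2dt\le(\mathfrak m+o(1))\frac U2,$$

*where*

$$\mathfrak m=1+\frac{1-e^{-2R}}{2\theta R}\int_0^1\big(P'(u)-\theta RP(u)\big)^2du.$$

Young's lemma holds for all shifts of size $O(1/\log U)$. We have taken both shifts equal to $R/\log U$ and removed the smooth weight as in [Y, §2].

## 3. A superadditive functional

Define

$$\omega(\lambda)=\begin{cases}0,&\lambda\le0,\\4\lambda-\lambda^2,&0\le\lambda\le2,\\4,&\lambda\ge2.\end{cases}$$

This function is nondecreasing on $\mathbb R$ and concave on $[0,\infty)$.

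Let $A$ be a self-adjoint operator of finite rank. For $\lambda>0$, let $n(\lambda;A)$ be the number of eigenvalues of $A$ exceeding $\lambda$, and put

$$\Omega(A)=\operatorname{tr}\omega(A)=\int_0^2(4-2\lambda)\,n(\lambda;A)\,d\lambda.\tag{5}$$

We use four properties of $\Omega$.

(a) $\Omega(A)\ge4\operatorname{tr}A-\operatorname{tr}A^2$, because $\omega(\lambda)\ge4\lambda-\lambda^2$ on $\mathbb R$.

(b) If $A\le B$, then $\Omega(A)\le\Omega(B)$, by the min–max principle.

(c) $\Omega(A+B)\le\Omega(A)+\Omega(B)$. For $A,B\ge0$ this is Rotfel'd's trace inequality, which holds for every concave function on $[0,\infty)$ vanishing at $0$; see [BL, §3]. In general, apply it to the positive parts and use $A+B\le A_++B_+$.

(d) If $V$ is self-adjoint and $\|V\|^2\le t$ with $t\ge1$, then $\Omega(VAV)\le t\,\Omega(A)$. Indeed, $VAV\le VA_+V$, and the latter operator has the same nonzero eigenvalues as $A_+^{1/2}V^2A_+^{1/2}\le tA_+$. Finally, $\omega(t\lambda)\le t\omega(\lambda)$ by concavity.

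In $L^2[-\frac12,\frac12]$, put $f_z(u)=\sqrt{w(u)}\,e^{2\pi izu}$, so that $\langle f_z,f_s\rangle=K(z-\bar s)$. Write $fg^*$ for the operator $\varphi\mapsto\langle\varphi,g\rangle f$. For a symmetric multiset $Z$, define

$$G_Z=\sum_{z\in Z}f_zf_{\bar z}^{\,*},\qquad \Gamma(Z)=3|Z|-\Omega(G_Z).$$

The operator $G_Z$ is self-adjoint. By (c), for symmetric multisets $Z$ and $Z'$,

$$\Gamma(Z\sqcup Z')\ge\Gamma(Z)+\Gamma(Z').\tag{6}$$

**Lemma 1.** $\Gamma(Z_T)\le(\Delta+o(1))N(T)$.

*Proof.* Let $\chi\in C_c^\infty(-\frac12,\frac12)$ be even and nonzero, with $0\le\chi\le1$. Put

$$a=\int\chi^2w\le1,\qquad v=\chi^2w/a,\qquad f=v*v.$$

Let $V$ be multiplication by $\chi/\sqrt a$, and let $A=VG_{Z_T}V$. Since $\langle Vf_z,Vf_{\bar s}\rangle=\widehat v(z-s)$,

$$\operatorname{tr}A=N(T),\qquad\operatorname{tr}A^2=\sum_{z,s\in Z_T}\widehat f(z-s).$$

We have $(1+\pi^2z^2/L^2)\widehat f(z)=\widehat f(z)-\widehat{f''}(z)/(4L^2)$. Applying (A) to $f$ and to $f''$, as in [L1], gives $\operatorname{tr}A^2=(C(v)+o(1))N(T)$, where

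$$C(v)=\int v^2+\iint|u-u'|v(u)v(u')\,du\,du'.$$

By (a) and (d),

$$\Omega(G_{Z_T})\ge a\,\big(4-C(v)+o(1)\big)N(T).$$

Let $T\to\infty$, and then let $\chi$ increase to $1$. Then $a\to1$ and $C(v)\to C(w)$.

The even function $w(u)+\int|u-u'|w(u')\,du'$ has second derivative $0$ on $(-\frac12,\frac12)$. It is therefore constant, with value $\nu+\frac12$ at $u=\frac12$. Hence $C(w)=C_{\rm MT}$, and the lemma follows. ∎

## 4. Real points

Repeated points are allowed throughout.

**Lemma 2.** *For real points, $\Gamma(\{x\})=0$ and $\Gamma(\{x_1,x_2\})=2K(x_1-x_2)^2$. For three real points, put $S=\sum_{i\ne j}K(x_i-x_j)^2$. Then*

$$\Gamma(\{x_1,x_2,x_3\})\ge\begin{cases}S,&S\le1,\\2\sqrt S-1,&S\ge1.\end{cases}\tag{7}$$

*In particular, let $X$ consist of two or three real points with successive distances at most $c\le1$. Then $\Gamma(X)\ge K(c)^2|X|$.*

*Proof* (as in [ARTZ, §6]). Let $\lambda_j\ge0$ be the eigenvalues of the Gram matrix $(K(x_i-x_j))$. The nonzero ones are those of $G_X$. They satisfy $\sum\lambda_j=|X|$ and $\sum(\lambda_j-1)^2=S$, where $S$ is defined in the same way for one or two points.

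Since $\omega(\lambda)=4\lambda-\lambda^2+(\lambda-2)_+^2$ for $\lambda\ge0$,

$$\Gamma(X)=S-\sum_j(\lambda_j-2)_+^2.$$

If $|X|\le2$, no eigenvalue exceeds $2$. If $|X|=3$, at most one does, and it is at most $1+\sqrt S$. This proves the formulas.

For the last assertion only triples remain. Put $\kappa=K(c)^2$, so that $S\ge4\kappa$. If $\kappa\le\frac14$, then (7) gives $\Gamma\ge4\kappa$. Otherwise it gives $\Gamma\ge4\sqrt\kappa-1\ge3\kappa$. ∎

**Lemma 3.** *If $x_1\le x_2\le x_3$ and $s=x_3-x_1$, then*

$$\Gamma(\{x_1,x_2,x_3\})\ge\frac1{53\max(1,s)^4}.$$

*Proof.* By (7), it suffices to prove this lower bound for $S$. We may assume $s>0$. Put

$$a_1=x_2-x_1,\qquad a_2=x_3-x_2,\qquad a_3=-s,\qquad q=s^2-a_1a_2.$$

Then $\sum a_j^2=2q$ and $\sum K(a_j)^2=S/2$.

Let $E(x)=(1+i\tau x)e^{i\pi x}$. By (1), $\operatorname{Re}E(x)=(1-2\pi^2x^2)K(x)$. Since $(1+2\pi^2x^2)^2\le(1+\tau^2x^2)(1+4\pi^4x^2/\tau^2)$, we have

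$$\frac{|\operatorname{Re}E(x)|}{|E(x)|}\le|K(x)|\sqrt{1+4\pi^4x^2/\tau^2}.$$

Also

$$E(a_1)E(a_2)E(a_3)=1+\tau^2q+i\tau^3a_1a_2s.$$

Complex numbers $u_j$ of modulus $1$ satisfy $|\operatorname{Re}(u_1u_2u_3)|\le\sum|\operatorname{Re}u_j|$. Indeed, writing $u_j=ie^{i\phi_j}$, this is $|\sin\sum\phi_j|\le\sum|\sin\phi_j|$. Apply this to $u_j=E(a_j)/|E(a_j)|$ and use Cauchy–Schwarz:

$$\Big(1+\frac{\tau^6a_1^2a_2^2s^2}{(1+\tau^2q)^2}\Big)^{-1}\le\frac S2\Big(3+\frac{8\pi^4q}{\tau^2}\Big).$$

Now $a_1a_2\le s^2/4$ and $3s^2/4\le q\le s^2$. Therefore

$$\frac2S\le\Big(3+\frac{8\pi^4q}{\tau^2}\Big)\Big(1+\frac{\tau^2a_1^2a_2^2s^2}{q^2}\Big)\le3+\Big(\frac{8\pi^4}{\tau^2}+\frac{\tau^2}3\Big)s^2+\frac{2\pi^4}3s^4.$$

The right side is at most $3+38s^2+65s^4\le106\max(1,s)^4$. ∎

**Lemma 4.** *If $X$ consists of $n$ real points in an interval of length $\Lambda\ge \max(n,1)$, then*

$$\Gamma(X)\ge\frac{(n-2)_+^5}{2544\,\Lambda^4}.$$

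*Proof.* By Lemma 2 we may assume $n\ge3$. Order the points and put $s_j=x_{j+2}-x_j$ for $1\le j\le n-2$. Then $\sum s_j\le2\Lambda$.

For $j$ in a fixed residue class modulo $3$, the triples $\{x_j,x_{j+1},x_{j+2}\}$ are disjoint. Apply (6) to each of the three classes, treating leftover points as singletons. Lemma 3 gives

$$3\,\Gamma(X)\ge\frac1{53}\sum_j\max(1,s_j)^{-4}.$$

Put $s_*=2\Lambda/(n-2)\ge2$. For all $s\ge0$,

$$\max(1,s)^{-4}\ge(5s_*-4s)/s_*^5.$$

For $s\ge1$ this is the tangent-line inequality for $s^{-4}$. For $s<1$ the right side is at most $5/16$. Summing over $j$ gives $159\,\Gamma(X)\ge(n-2)s_*^{-4}$, which is the claim. ∎

## 5. A conjugate pair with its real neighbours

For $b\ge0$, put

$$J(b)=K\Big(\frac{ib}{2\pi}\Big)=\int w(u)\cosh(bu)\,du.$$

**Lemma 5.** *Let $z=x+ib/2\pi$ with $x$ real and $b>0$. Let $t_1,\dots,t_r$ be real, where $r\ge0$. Then*

$$\Gamma(\{z,\bar z,t_1,\dots,t_r\})\ge2+\sum_{j=1}^r\big((1+p_j)^2-1\big),\qquad p_j=\frac{2|K(z-t_j)|^2}{1+J(2b)}.$$

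*Proof.* Put $g(u)=f_x(u)\cosh(bu)$ and $h(u)=f_x(u)\sinh(bu)$. Then $f_z=g-h$ and $f_{\bar z}=g+h$. Since $w$ is even, $g\perp h$. Moreover,

$$\|g\|^2=1+\|h\|^2=\tfrac12\big(1+J(2b)\big).$$

Let $F:\mathbb C^r\to L^2$ send the $j$th basis vector to $f_{t_j}$. The operator of our multiset is

$$G=FF^*+2gg^*-2hh^*.$$

Let $\Pi$ be the orthogonal projection onto $g^\perp$, and fix $0<\lambda\le2$. Since $g^\perp$ has codimension one,

$$n(\lambda;G)\le1+n(\lambda;\Pi G\Pi).$$

Put $B=\lambda I+2hh^*$, which is positive and invertible. Then $\Pi G\Pi-\lambda I=\Pi FF^*\Pi-B$. Congruence preserves the largest dimension of a subspace on which a form is positive definite. Hence

$$n(\lambda;\Pi G\Pi)=n\big(1;B^{-1/2}\Pi FF^*\Pi B^{-1/2}\big)=n\big(\lambda;F^*\Pi(\lambda B^{-1})\Pi F\big).$$

The second equality holds because $CC^*$ and $C^*C$ have the same nonzero eigenvalues.

Since $\lambda\le2$,

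$$\lambda B^{-1}=I-\frac{2hh^*}{\lambda+2\|h\|^2}\le I-\frac{hh^*}{\|g\|^2}.$$

It follows that $n(\lambda;G)\le1+n(\lambda;M)$, where

$$M=F^*\Big(I-\frac{gg^*+hh^*}{\|g\|^2}\Big)F.$$

The matrix $M$ does not depend on $\lambda$, so (5) gives $\Omega(G)\le4+\Omega(M)$.

We have $M\ge0$, because $g\perp h$ and $\|h\|\le\|g\|$. The parallelogram law gives

$$|\langle f_{t_j},g\rangle|^2+|\langle f_{t_j},h\rangle|^2=|K(z-t_j)|^2,$$

so $M_{jj}=1-p_j\in[0,1]$. The diagonal of $M$ is the image of its eigenvalues under a doubly stochastic matrix. By concavity of $\omega$ on $[0,\infty)$,

$$\Omega(M)\le\sum_j\omega(1-p_j)=\sum_j\big(4-(1+p_j)^2\big).$$

Substituting into $\Gamma=3(r+2)-\Omega(G)$ proves the lemma. ∎

Define

$$p(b)=\frac{3.28}{\max(b,8)-1}.$$

**Lemma 6.** *In Lemma 5, if $|x-t_j|\le c\le1$, then $p_j\ge K(c)^2p(b)$.*

*Proof.* **Step 1: separating the two variables.** All zeros of $K$ are real. Indeed, by (1), a zero with $\operatorname{Im}z>0$ would satisfy $\cot\pi z=\tau z$, and the two sides have imaginary parts of opposite signs.

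The function $K$ is even, entire of exponential type, and positive on $[0,1]$. Hadamard's theorem gives $K(z)=\prod_k(1-z^2/\xi_k^2)$ with all $\xi_k>1$. For real $d,y,\xi$ with $|d|\le1<\xi$,

$$\Big|1-\frac{(d+iy)^2}{\xi^2}\Big|\ge1-\frac{d^2}{\xi^2}+\frac{y^2}{\xi^2}\ge\Big(1-\frac{d^2}{\xi^2}\Big)\Big(1+\frac{y^2}{\xi^2}\Big).$$

Thus $|K(d+iy)|\ge K(d)K(iy)$. Consequently $p_j\ge K(c)^2Q(b)$, where

$$Q(b)=\frac{2J(b)^2}{1+J(2b)}=\frac{\big(\int w(u)\cosh (bu)\,du\big)^2}{\int w(u)\cosh^2(bu)\,du}.$$

**Step 2: $Q$ is nonincreasing.** Let $\mathbb E_k$ denote the mean for the probability density proportional to $w(u)\cosh^k(bu)$. Put $\phi(u)=u\tanh(bu)$. Then

$$(\log Q)'=2(\mathbb E_1\phi-\mathbb E_2\phi).$$

Both $\phi$ and $\cosh(bu)$ increase with $|u|$, so they have nonnegative covariance under $\mathbb E_1$. Hence $\mathbb E_2\phi\ge\mathbb E_1\phi$.

**Step 3: the bound for $b\ge8$.** By (1),

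$$J(b)=\frac{(1+\nu b)e^{b/2}+(1-\nu b)e^{-b/2}}{2+b^2}.$$

For $b\ge8$ this gives

$$J(b)\ge(1-e^{-8})\frac{(1+\nu b)e^{b/2}}{2+b^2},\qquad160<J(16)\le J(2b)\le\frac{(1+2\nu b)e^b}{2+4b^2}.$$

We also have

$$\frac{160}{161}(1-e^{-8})^2>0.993,\qquad\frac{(1+\nu b)^2}{1+2\nu b}\ge\frac{2\nu b+3}4,\qquad\frac{2+4b^2}{(2+b^2)^2}\ge\frac4{b^2+4}.$$

Therefore

$$Q(b)\ge0.993\,\frac{4\nu b+6}{b^2+4}\ge\frac{3.28b+5.95}{b^2+4}\ge\frac{3.28}{b-1}.$$

The last inequality is equivalent to $2.67b\ge19.07$. With Step 2, this gives $Q(b)\ge p(b)$ for all $b\ge0$. ∎

**Lemma 7.** *Let $0<c\le1$ and $\kappa=K(c)^2$. Let $X$ consist of a pair $x\pm ib/2\pi$, with $b>0$, and at most two real points, each within distance $c$ of $x$. Then $\Gamma(X)\ge\kappa|X|-D_\kappa(b)$, where*

$$D_\kappa(b)=\begin{cases}0,&\kappa\le\frac12,\\0.14\,(b-10.9)_+,&\frac12<\kappa\le\frac45,\\0.3\,(b-8.9)_+,&\frac45<\kappa\le1.\end{cases}$$

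*Proof.* Let $r\le2$ be the number of real points. Lemmas 5 and 6 give

$$\kappa(2+r)-\Gamma(X)\le2(\kappa-1)+r\big(\kappa+1-(1+\kappa p(b))^2\big).$$

Since $2(\kappa-1)\le r(\kappa-1)$, the right side is at most

$$d(\kappa,b):=2\big(2\kappa-(1+\kappa p(b))^2\big)_+.$$

This vanishes for $\kappa\le\frac12$. It is nondecreasing in $\kappa\in[0,1]$, because $p(b)<\frac12$. It therefore suffices to bound $d(\kappa_0,b)$ for $\kappa_0\in\{\frac45,1\}$.

Put $p_*=(\sqrt{2\kappa_0}-1)/\kappa_0$ and $b_*=1+3.28/p_*$. Then $2\kappa_0=(1+\kappa_0p_*)^2$, and $b_*>8$ in both cases. For $b\le b_*$ we have $d(\kappa_0,b)=0$. For $b>b_*$,

$$d(\kappa_0,b)\le4\kappa_0\sqrt{2\kappa_0}\,\big(p_*-p(b)\big)\le\frac{4\kappa_0\sqrt{2\kappa_0}\,p_*^2}{3.28}\,(b-b_*).$$

For $\kappa_0=\frac45$ we have $b_*=10.905\ldots$, and the last coefficient is $0.135\ldots$. For $\kappa_0=1$ these numbers are $8.918\ldots$ and $0.295\ldots$. ∎

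## 6. Zeros far from the critical line

The next lemma is the classical combination of a mollified moment with Littlewood's lemma, with the constant made explicit.

**Lemma 8.** *For each fixed $R>0$,*

$$\sum_{0<\gamma\le T}\big((\beta-\tfrac12)\log T-R\big)_+\le\Big(\tfrac12\log\big(1+e^{-R}+e^{-2R}\big)+o(1)\Big)N(T).$$

*Proof.* Use the notation of (B). Put $\sigma_1=\frac12+R/\log U$ and

$$\psi(s)=\sum_{n\le Y}\mu(n)\,n^{\sigma_1-1/2}P\Big(\frac{\log (Y/n)}{\log Y}\Big)n^{-s}.$$

The integrand in (B) is $|\zeta\psi(\sigma_1+it)|^2$.

The coefficients of $\psi$ are bounded uniformly in $U$, and the first is $1$. So on a fixed line far enough to the right, $\log(\zeta\psi)$ is an absolutely convergent Dirichlet series without constant term, and its integral over $[U/2,U]$ is $O(1)$. Since $\zeta\psi$ has polynomial growth in $U$, its argument on the horizontal sides is $O(\log U)$ [T, §9.4].

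Every zero of $\zeta$ is a zero of $\zeta\psi$. Littlewood's lemma [T, §9.9], the concavity of the logarithm, and (B) now give

$$2\pi\sum_{U/2<\gamma\le U}(\beta-\sigma_1)_+\le\int_{U/2}^U\log|\zeta\psi(\sigma_1+it)|\,dt+O(\log U)\le\frac U4\big(\log\mathfrak m+o(1)\big).$$

Fix $R'>R$, and sum over the values $U=T/2^j\ge T/\log^2T$ with $j\ge0$. For these $U$ and large $T$, we have $R'/\log T\ge R/\log U$. The zeros not covered number $O(T/\log T)$. Multiplying by $\log T$ gives

$$\sum_{0<\gamma\le T}\big((\beta-\tfrac12)\log T-R'\big)_+\le\big(\tfrac12\log\mathfrak m+o(1)\big)N(T).$$

Finally, let $P$ tend in $C^1[0,1]$ to $\sinh(\theta Ru)/\sinh(\theta R)$, keeping its endpoint values fixed. Then

$$\int_0^1(P'-\theta RP)^2\to\frac{2\theta R}{e^{2\theta R}-1},\qquad\mathfrak m\to1+\frac{1-e^{-2R}}{e^{2\theta R}-1}.$$

As $\theta\to\frac12$, the last expression tends to $1+e^{-R}+e^{-2R}$. Letting $R$ increase to $R'$ proves the lemma for $R'$, which was arbitrary. ∎

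We have $e^{-10.9}<1.85\cdot10^{-5}$ and $e^{-8.9}<1.37\cdot10^{-4}$. Lemma 8 therefore gives

$$\sum_{\substack{0<\gamma\le T\\ \beta>1/2}}D_\kappa\big((\beta-\tfrac12)L\big)\le\big(\varepsilon(\kappa)+o(1)\big)N(T),\tag{8}$$

where

$$\varepsilon(\kappa)=\begin{cases}0,&\kappa\le\frac12,\\1.3\cdot10^{-6},&\frac12<\kappa\le\frac45,\\2.1\cdot10^{-5},&\frac45<\kappa\le1.\end{cases}$$

## 7. Proof of the theorem

Fix $0<c\le1$, and put $\kappa=K(c)^2$ and $N=N(T)$. Call an element of $Z_T$ *isolated* if its real part differs by more than $c$ from that of every other element, counted with multiplicity. Isolated elements are real and simple. Let $n(T)$ be their number, and put

$$\iota=\liminf_{T\to\infty} \frac{n(T)}{N(T)}.$$

**Step 1: a partition of $Z_T$.** Write $Z_T$ as a union of *atoms*. Each atom is either one real point or one pair of conjugate nonreal points, and atoms are repeated according to multiplicity. List the atoms by real part, breaking ties arbitrarily. Cut the list into *chains* wherever successive real parts differ by more than $c$.

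The isolated elements are exactly the chains consisting of a single real atom. In every other chain, consider the maximal strings of consecutive real atoms.

* Cut each string of length at least $2$ into consecutive groups of two or three.
* A string of length $1$ is adjacent, within its chain, to a conjugate pair. Attach it to one such pair.

Each conjugate pair receives at most two real points, both within distance $c$ of its real part. Thus the non-isolated elements are partitioned into symmetric pieces, each covered by Lemma 2 or Lemma 7.

**Step 2: counting isolated zeros.** The isolated elements lie in an interval of length $\Lambda=TL/2\pi$. By the Riemann–von Mangoldt formula, $\Lambda\sim N$, and $\Lambda\ge N$ for large $T$. By (6) and Lemmas 2, 4 and 7,

$$\Gamma(Z_T)\ge\kappa\big(N-n(T)\big)+\frac{(n(T)-2)_+^5}{2544\,\Lambda^4}-\sum_{\substack{0<\gamma\le T\\ \beta>1/2}}D_\kappa\big((\beta-\tfrac12)L\big).$$

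Divide by $N$, and let $T\to\infty$ along a sequence on which $n(T)/N\to\iota$. Lemma 1 and (8) give

$$\kappa(1-\iota)+\frac{\iota^5}{2544}\le\Delta+\varepsilon(\kappa).\tag{9}$$

In particular, $\iota\ge1-0.328/\kappa$. We check that $\iota^5/2544\ge\varepsilon(\kappa)$ in each range of $\kappa$.

* If $\kappa\le\frac12$, then $\varepsilon(\kappa)=0$.
* If $\frac12<\kappa\le\frac45$, then $\iota\ge0.344$, so $\iota^5/2544>1.8\cdot10^{-6}$.
* If $\kappa>\frac45$, then $\iota\ge0.59$, so $\iota^5/2544>2.8\cdot10^{-5}$.

Hence (9) gives

$$1-\iota\le\Delta/\kappa.\tag{10}$$

Now suppose that $c\le1/200$. By (4), $\kappa\ge1-7.7\cdot10^{-5}$. Then (10) gives $\iota>0.672$, so $\iota^5/2544>5.3\cdot10^{-5}$. By (9),

$$\kappa(1-\iota)\le\Delta-3.2\cdot10^{-5}<\kappa\Delta.$$

Therefore

$$1-\iota<\Delta\qquad(0<c\le1/200).\tag{11}$$

**Step 3: counting runs.** Cut the sequence $\gamma_1,\dots,\gamma_N$ into blocks at every gap exceeding $2\pi c/L$. The blocks of size at least $2$ contain $N-n(T)$ ordinates in total.

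A block of size $m\ge2$ contains $m-1$ consecutive short gaps. These meet at most $m+\ell-2$ of the $N-\ell$ runs of $\ell$ consecutive gaps. As in [ARTZ], $m+\ell-2\le\ell m/2$, because $(m-2)(\ell-2)\ge0$. Hence

$$W_\ell(T,c)\ge N-\ell-\frac\ell2\big(N-n(T)\big).$$

It follows that $\delta_\ell(c)\ge1-\frac\ell2(1-\iota)$. Now (10) gives (2), and (11) gives (3). ∎

## 8. Why the argument stops at six gaps

The question of Gonek and Sahay remains open for $\ell\ge7$, and Lemmas 1 and 8 alone cannot settle it.

To see this, give the integers the multiplicities $2,0,1,1,1,1,1$, repeated with period $7$. This real configuration has density $1$ and never has seven consecutive nonzero gaps. For a section $Z$ consisting of whole periods, Cauchy–Schwarz and (1) give

$$\frac1{|Z|}\sum_{z,s\in Z}K(z-s)^2\le\frac97\sum_{n\in\mathbb Z}\frac1{(2\pi^2n^2-1)^2}<1.3.$$

By property (a), $\Gamma(Z)<0.3|Z|<\Delta|Z|$. So this configuration satisfies the conclusions of both lemmas, and seven gaps require further information about the zeros.
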